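\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
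\newcommand{\mmu}{\boldsymbol{\mu}}

\begin{document}
\title{$G$-birational rigidity of products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 7$, we determine the $G$-birational rigidity of $(\PP)^n$ for all finite groups $G$ that induce every even permutation of the factors. For these groups, solidity is equivalent to superrigidity. We also treat transitive groups that contain a reflection and primitive groups of large $2$-rank, and we show that the equivalence fails for some $2$-transitive groups.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group and let $X$ be a $G$-Fano variety. A basic problem is to find the $G$-Mori fiber spaces that are $G$-birational to $X$. One says that
\begin{enumerate}
\item $X$ is \emph{$G$-birationally superrigid} if every $G$-equivariant birational map from $X$ to a $G$-Mori fiber space is an isomorphism;
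\item $X$ is \emph{$G$-solid} if every $G$-Mori fiber space $G$-birational to $X$ has a point as its base.
\end{enumerate}
The first property implies the second, and $G$-birational rigidity lies between them.

In this paper $X=(\PP)^n$, and $H$ is a divisor of degree $(1,\dots,1)$. A finite subgroup $G$ of $\Aut(X)=\PGL_2^n\rtimes\Sym_n$ is an extension
\[
1\to K\to G\to Q\to 1,\qquad K\subset\PGL_2^n,\quad Q\subset\Sym_n,
\]
and $X$ is $G$-Fano exactly when $Q$ is transitive. The group $G$ is called \emph{toric} if it normalizes a maximal torus. It then acts on the cocharacter lattice $\ZZ^n$ through a group $W_G$ of signed permutation matrices.

For $n=2$ we refer to \cite{Pin,Yas}. For $n=3$, Cheltsov, Dubouloz and Kishimoto \cite{CDK} treated the toric groups of order at least $32\cdot24^4$. Stor completed the classification with the help of a computer.

\begin{theorem}[{\cite[Theorem 1.2]{Sto}}]\label{stor}
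Let $n=3$ and $Q\supset\Alt_3$. Then $X$ is $G$-birationally superrigid except in the following cases, where it is not $G$-solid: $G$ is toric and $W_G\not\supset\Alt_4$; $G$ is toric and isomorphic to $\Alt_4\rtimes\mmu_4$; $G$ preserves a $(1,1,1)$-curve, a pair of disjoint $(1,1,1)$-curves, or a pencil in $|H|$.
\end{theorem}

In higher dimensions, \cite[Section 3]{CDK} gives criteria for groups that contain the whole torus, and \cite{CMS} studies finite groups acting on $\mathbb{P}^n$. Our main result extends Theorem~\ref{stor} to every dimension $n\geq7$, with no condition on $K$.

\begin{theorem}\label{main}
Let $n\geq7$, and let $G\subset\Aut(X)$ be a finite group with $Q\supset\Alt_n$. Then $G$-solidity and $G$-birational superrigidity of $X$ are equivalent. They fail if and only if $G$ preserves one of the following:
\begin{enumerate}
\item an irreducible curve of degree $(1,\dots,1)$;
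\item a pair of points that differ in every coordinate.
\end{enumerate}
\end{theorem}

The bound $n\geq7$ is sharp, because the list is incomplete for $n=6$ (Remark~\ref{six}).

For $n=3$ the condition $Q\supset\Alt_n$ just means that $Q$ is transitive. So one may ask whether solidity implies superrigidity for all transitive $Q$. To answer this, call a non-trivial element of $K$ a \emph{reflection} if it acts on only one factor. Let $R\subset\PGL_2$ be the group of elements of $K$ that act trivially on all factors but the first. If $Q$ is transitive and $R\cong\mmu_\ell$ with $\ell\geq2$, then the reflections generate the $\ell$-torsion of a unique maximal torus. We use this torus to define $W_G$.

\begin{theorem}\label{refl}
Let $n\geq2$. Suppose that $Q$ is transitive and that $G$ contains a reflection. If $R$ is not cyclic, then $X$ is $G$-birationally superrigid. If $R$ is cyclic, then the following hold.
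\begin{enumerate}
\item If $W_G$ is reducible over $\QQ$, then $X$ is not $G$-solid.
\item If $W_G$ is irreducible over $\RR$, then $X$ is $G$-birationally superrigid.
\item In the remaining case $X$ is not $G$-birationally superrigid, and it is $G$-solid provided that $-1\in W_G$. This case does not occur for prime $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{counter}
Suppose that $4\mid n$, or that $n-1$ is a prime congruent to $1$ modulo $4$. Then there is a finite group $G$ such that $X$ is $G$-solid but not $G$-birationally superrigid. In the second case $Q$ can be chosen $2$-transitive.
\end{corollary}

We can also decide solidity for many groups that have no reflections and induce few permutations.

\begin{theorem}\label{rank}
Let $n\geq3$ and let $Q$ be primitive. Suppose that $K$ contains a normal subgroup of $G$ isomorphic to $\mmu_2^r$. If $r\geq n+2$, then $X$ is $G$-solid. If $r=n+1$, then $X$ fails to be $G$-solid exactly when $G$ preserves a pencil in $|H|$, or $G$ is toric with $W_G$ reducible over $\QQ$.
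\end{theorem}

The bound $n+2$ is sharp for every $n$. Indeed, the group generated by $\Sym_n$, the sign changes of the affine coordinates and their simultaneous inversion has $r=n+1$ and preserves a pencil in $|H|$.

No computer calculations are used. For $n=3$, Theorems~\ref{refl} and~\ref{sigma} recover all the superrigid cases of Theorem~\ref{stor}. We do not obtain a complete list for $n=4,5,6$, or for arbitrary transitive $Q$.

Section~\ref{prelim} collects the tools. Section~\ref{groups} describes the groups with $Q\supset\Alt_n$. Section~\ref{curves} studies non-canonical centers on $(\PP)^3$ for one group of order $16$. In Section~\ref{rigidity} we prove Theorems~\ref{refl} and~\ref{main}, and in Section~\ref{solidity} we prove Theorem~\ref{rank}.

\section{Preliminaries}\label{prelim}
The ground field is $\CC$.

\subsection{Notation}
Let $x_1,\dots,x_n$ be affine coordinates on $X$, and let $\TT$ be the torus that rescales them. Let $H_i$ be a fiber of the $i$-th projection, so that $H\sim\sum H_i$ and $-K_X\sim2H$. The degree of a curve $C$ is $(H_1\cdot C,\dots,H_n\cdot C)$. For $I\subset[n]=\{1,\dots,n\}$, let $X_I$ be the product of the factors indexed by $I$. Put
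\[
V=\{x\mapsto\pm x^{\pm1}\}\subset\PGL_2,\qquad
\Sigma=\{(g_1,g_2,g_3)\in V^3\mid g_1g_2g_3=1\}.
\]

\subsection{$G$-birational geometry}
\begin{lemma}[Noether--Fano, {\cite[Corollary 3.3.3]{CS}}]\label{NF}
Let $Q$ be transitive. If $(X,\frac1m\M)$ is canonical for all $m\geq1$ and all $G$-invariant mobile systems $\M\subset|-mK_X|$, then $X$ is $G$-birationally superrigid.
\end{lemma}

Systems of odd degree need not be considered here, since they can be doubled.

\begin{lemma}\label{nonsolid}
The variety $X$ is not $G$-solid in each of the following cases:
\begin{enumerate}
\item $G$ normalizes a connected algebraic subgroup of $\Aut(X)$ of dimension $d$ with $0<d<n$;
\item $G$ preserves a pencil in $|H|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the rational quotient by the subgroup, or the map given by the pencil. In the first case a general fiber is the closure of an orbit. In the second case the map is fractional linear in some $x_i$, so a general fiber is rational. Thus we get a $G$-equivariant map $X\dashrightarrow S$ with $0<\dim S<n$ and unirational general fiber. Resolve it and run the $G$-MMP over $S$ (see \cite{Pro}).
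\end{proof}

\subsection{Singularities of log pairs}
A \emph{place} of a smooth variety $Y$ is a valuation $v=k\ord_E$, where $E$ is a prime divisor over $Y$ and $k$ is a positive integer. We write $a_Y(v)$ for its log discrepancy with respect to $Y$, and $a(v)$ for its log discrepancy with respect to the pair under consideration. Both are homogeneous in $v$. If $\M$ is mobile, then $(Y,\lambda\M)$ is canonical if and only if $a(v)\geq1$ for all places.

For a linear system $\D$, the multiplier ideal $\J(\lambda\D)$ is defined locally by the conditions $v(f)>\lambda v(\D)-a_Y(v)$. By Nadel's theorem \cite[Section 9.4]{Laz}, the sheaf $\J(\lambda\D)\otimes\OO_Y(D)$ has no higher cohomology if $Y$ is projective and $D-K_Y-\lambda\D$ is ample.

The next lemma is the key step in Pukhlikov's theorem on direct products \cite{Puk}.

\begin{lemma}\label{fiber}
Let $S$ and $\Phi$ be smooth varieties, let $E\subset S$ be a prime divisor, and let $\D$ be a linear system on $S\times\Phi$ that does not have $E\times\Phi$ as a fixed component. Suppose that $(\Phi,\lambda\D|_{\{e\}\times\Phi})$ is log canonical for general $e\in E$. Then, for the boundary $b(E\times\Phi)+\lambda\D$ with any $b\in\QQ$, we have
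\[
a(v)\geq v(E\times\Phi)\,a(\ord_{E\times\Phi})
\]
for every place $v$ whose center projects onto a dense subset of $E$.
\end{lemma}
\begin{proof}
After shrinking $S$, the pair $(S\times\Phi,E\times\Phi+\lambda\D)$ is log canonical near $E\times\Phi$ by inversion of adjunction \cite[Theorem 5.50]{KM}. Hence $a(v)\geq(1-b)\,v(E\times\Phi)$.
\end{proof}

\subsection{Commutator forms}
Let $A\cong\mmu_2^r$ act on a smooth projective variety $Y$, and let $\LL$ be a line bundle with $A$-invariant class. The lifts to $\LL$ of the elements of $A$ form a central extension of $A$ by $\CC^*$. Its commutator is an alternating $\mathbb{F}_2$-valued form $\omega(\LL)$ on $A$. This form is additive in $\LL$ and compatible with pullback. The forms $\omega(\LL)$ make up the Amitsur group $\Am(Y)$ of \cite{BCDP}.

If $\omega(\LL)$ has rank $2k$, then every representation of the extension on which $\CC^*$ acts with weight one has dimension divisible by $2^k$. Therefore
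\begin{equation}\label{divis}
2^k\mid\chi(Z,\LL|_Z)\quad\text{for every $A$-invariant closed subscheme }Z\subset Y.
\end{equation}
Duncan and Sharma \cite{DS} use such divisibility to bound Amitsur groups. We combine it with an argument of Chevalley--Warning type.

\begin{lemma}\label{poly}
Let $s\geq1$, and let $P$ be an integer-valued polynomial on $\ZZ^s$ that is odd at $0$ and even at all other points of $\{0,1\}^s$. Then $\deg P\geq s$. If $\deg P=s$, then some value of $P$ on $\{\pm1\}\times\{0,1\}^{s-1}$ is not divisible by $4$.
\end{lemma}
\begin{proof}
The iterated difference $\varphi(k)=\sum_{\epsilon\in\{0,1\}^{s-1}}(-1)^{|\epsilon|}P(k,\epsilon)$ has degree at most $\deg P-s+1$. It is not constant, because $\varphi(0)$ is odd and $\varphi(1)$ is even. If it has degree one, then $\varphi(1)+\varphi(-1)=2\varphi(0)\equiv2\pmod4$.
\end{proof}

Now let $A\subset V^n$ act on $X$. Let $\rho(I)$ be the rank of the image of $A$ in $V^I$, and let $\omega_I$ be the form of $\sum_{i\in I}H_i$. This form is pulled back from a non-degenerate form on $V^I$, so
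\begin{equation}\label{rankform}
\rk\omega_I\geq2(\rho(I)-|I|).
\end{equation}

\begin{lemma}\label{lc}
Suppose that $\rho(I)>|I|$ for all non-empty $I$. Then $(X,\frac1m\D)$ is log canonical for every non-empty $A$-invariant linear system $\D\subset|-mK_X|$.
\end{lemma}
\begin{proof}
Otherwise $\J(\frac cm\D)$ defines a non-empty invariant subscheme $Z$ for some $c<1$. Nadel's theorem gives $\chi(\OO_Z)=1$. By \eqref{divis}, \eqref{rankform} and Lemma~\ref{poly}, the polynomial $\chi(\OO_Z(\sum k_iH_i))$ has degree at least $n$. But $\dim Z<n$.
\end{proof}

\section{Groups}\label{groups}
In this section $n\geq7$.

\begin{lemma}\label{split}
Let $\Gamma$ be one of $\PGL_2$, $\Sym_3$, $\mmu_2$. Let $G\subset\Gamma^n\rtimes\Sym_n$ be a finite group whose image in $\Sym_n$ contains $\Alt_n$. Suppose that $K=G\cap\Gamma^n$ projects injectively to the first factor. Then, after conjugation by an element of $\Gamma^n$,
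\[
1\times\Alt_n\subset G\subset\Delta\Gamma\times\Sym_n,
\]
where $\Delta\Gamma$ is the diagonal subgroup.
\end{lemma}
\begin{proof}
The group $\Aut(K)$ is solvable or isomorphic to $\Sym_5$. So the image in $\Sym_n$ of the centralizer $C_G(K)$ contains $\Alt_n$. The last term $P$ of the derived series of $C_G(K)$ is normal in $G$, and it is a perfect central extension of $\Alt_n$. By \cite{Sch}, its center has order dividing $2$ if $n\geq8$, and dividing $6$ if $n=7$.

The preimage $P_1\subset P$ of the stabilizer $\Alt_{n-1}$ of the first factor is also perfect. For $n\geq8$ this holds because double transpositions lift to elements of order $4$ in the double cover. For $n=7$ it follows by transfer, since the index $7$ is prime to $6$.

No finite subgroup of $\Gamma$ has $\Alt_{n-1}$ as a composition factor. Hence all elements of $P_1$ have trivial first component, and so $P\cap K=1$. Using $P$ to identify the factors with one another, we get $P=1\times\Alt_n$. The normalizer of this group is $\Delta\Gamma\times\Sym_n$.
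\end{proof}

\begin{lemma}\label{codes}
Let $A$ be an $\Alt_n$-invariant subgroup of $V^n$ or of $\mmu_2^n$, and put $D=\{g_1g_2\mid g\in A\}$. Then $A$ contains $\{g\in D^n\mid g_1\cdots g_n=1\}$, and the entries of each element of $A$ are congruent modulo $D$.
\end{lemma}
\begin{proof}
Multiply $g\in A$ by its image under a suitable $3$-cycle on $\{1,2,3\}$. The result is supported on $\{1,2,3\}$ and has first entry $g_1g_2$. Multiply it by its image under a $3$-cycle on $\{1,4,5\}$. We get an element with two entries $g_1g_2$ and all others trivial. Both claims now follow from $2$-transitivity.
\end{proof}

We say that $G$ \emph{satisfies condition $(\Sigma)$} if, for every triple $U\subset[n]$, some subgroup of $K$ acts on $X_U$ as a conjugate of $\Sigma$ and acts trivially on the other factors. This definition makes sense for all $n\geq3$.

\begin{proposition}\label{list}
If $Q\supset\Alt_n$, then one of the following holds:
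\begin{enumerate}
\item $G$ preserves an irreducible curve of degree $(1,\dots,1)$;
\item $G$ preserves a pair of points that differ in every coordinate;
\item $G$ contains a reflection, and either $R$ is not cyclic or $W_G$ is irreducible over $\RR$;
\item $G$ satisfies condition $(\Sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{split} has two consequences. First, if $K$ projects injectively to a factor, then (1) holds. Second, suppose that $G$ normalizes $\TT$, and let $B\subset\mmu_2^n$ be the image of $K$ in $W_G$. If $B\subset\{\pm1\}$, then (2) holds. Indeed, after inverting some coordinates we have $W_G\subset\{\pm1\}\times\Sym_n$, so $G$ preserves $\{(0,\dots,0),(\infty,\dots,\infty)\}$.

Choose coordinates in which all projections of $K$ equal one group $F\subset\PGL_2$. We may assume that $F\neq1$.

\emph{Case 1: $F$ is cyclic.} Then $G$ normalizes the maximal torus containing $K$, and $B$ is trivial. So (2) holds.

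\emph{Case 2: $F$ is dihedral of order at least $6$.} We may assume that $G$ normalizes $\TT$ and that $B\not\subset\{\pm1\}$. By Lemma~\ref{codes}, $B$ contains all even sign changes, so $W_G$ is irreducible over $\RR$. Cyclic normal subgroups of $F$ consist of rotations. Hence (3) holds if $G$ contains a reflection. Assume that it contains none.

Take a triple, say $U=\{1,2,3\}$. Let $k\in K$ invert exactly two coordinates, both in $U$. Let $g$ be the square of an element of $G$ that induces a $3$-cycle on $U$. Outside $U$, both $g$ and $k$ act by rescaling. So $[g,k]$ acts trivially outside $U$ and inverts exactly two coordinates. Conjugating by powers of $g$, we find elements of $K$ supported on $U$ of the form
\[
k_1=(\iota_1,\iota_2,c),\qquad k_2=(c',\iota_2',\iota_3),
\]
where the $\iota$'s are inversions $x\mapsto\mathrm{const}/x$, and $c,c'$ are rescalings.

Put $T=G\cap\TT$, so that $[K,K]\subset T$. If $T\subset\{\pm(1,\dots,1)\}$, then $k_1$ is central in $K$, because its commutators are supported on $U$. This is impossible, since $\iota_1$ is not central in $F$.

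So choose $t\in T$ other than $\pm(1,\dots,1)$. Its commutator with an element of $K$ that inverts exactly $x_i,x_j$ has entries $t_i^2,t_j^2$ and is otherwise trivial. A second commutator has the single entry $t_i^4$, so $t_i^4=1$ for all $i$. It follows that $T$ contains an involution other than $-(1,\dots,1)$. By Lemma~\ref{codes}, it contains all elements $(\pm1,\dots,\pm1)$ with product $1$.

Since $k_1^2$ and $k_2^2$ are not reflections, we have $c,c'=\pm1$. Multiplying by elements of $T$, we may assume that $c=c'=1$. Since $(k_1k_2)^2$ is not a reflection, $\iota_2'=\pm\iota_2$, and in the same way we may assume that $\iota_2'=\iota_2$. Now $k_1$, $k_2$, $(-1,-1,1)$ and $(1,-1,-1)$ generate a conjugate of $\Sigma$. Thus (4) holds.

\emph{Case 3: $F=\Alt_5$.} As $Q$ is primitive, the kernels of the $n$ projections $K\to F$ are either all equal or pairwise distinct. In the first case they are trivial, and (1) holds. In the second case $K=\Alt_5^n$, because $\Alt_5$ is simple and non-abelian, and (3) holds.

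\emph{Case 4: $F$ is $V$, $\Alt_4$ or $\Sym_4$.} Then $G\subset\Sym_4^n\rtimes\Sym_n$, where $\Sym_4$ is the normalizer of $V$. The group $A=K\cap V^n$ surjects onto each $V$, since it contains $K$, $K'$ or $K''$ respectively. Put $\overline G=G/A\subset\Sym_3^n\rtimes\Sym_n$ and $\overline K=K/A$.

Suppose that $F\neq V$. Then $\overline K\cap\mmu_3^n$ surjects onto each $\mmu_3$. If the kernels of these surjections are pairwise distinct, the $n$ copies of $V$ are non-isomorphic simple modules for this group. Then $A=V^n$, and (3) holds. Otherwise $\overline K\cap\mmu_3^n$ has order $3$. An element of $\overline K$ with trivial first component centralizes this group, hence lies in it, hence is trivial.

So we may assume that $\overline K$ projects injectively to the first factor; this is automatic if $F=V$. By Lemma~\ref{split}, we may assume that $1\times\Alt_n\subset\overline G\subset\Delta\Sym_3\times\Sym_n$. Apply Lemma~\ref{codes} to $A$. If $D=V$, then (4) holds. If $D=1$, then $K$ projects injectively, and (1) holds. If $|D|=2$, then $G$ normalizes $D^n$ and the maximal torus containing it. In this case $F=V$ and $K=A$, so $B\subset\{\pm1\}$, and (2) holds.
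\end{proof}

\section{Curves}\label{curves}
In this section $n=3$.

\begin{proposition}\label{three}
Let $\M\subset|-mK_X|$ be a $\Sigma$-invariant mobile system. Every non-empty $\Sigma$-invariant finite union of non-canonical centers of $(X,\frac1m\M)$ is a curve whose degree is a permutation of $(0,4,4)$.
\end{proposition}

We prove this in three lemmas. The forms $\omega_I$ on $\Sigma$ have rank $4$ for $|I|\geq2$. For $|I|=3$ this holds because the orthogonal complement of $\Sigma$ in $V^3$ is the diagonal, which meets $\Sigma$ trivially. For an invariant subscheme $C$ of dimension at most one and degree $(d_1,d_2,d_3)$, we have $\chi(\OO_C(\sum k_iH_i))=\chi(\OO_C)+\sum k_id_i$. So \eqref{divis} gives
\begin{equation}\label{four}
\chi(\OO_C)\equiv d_1\equiv d_2\equiv d_3\equiv0\pmod4.
\end{equation}

Call the six fixed points of the involutions in $V$ \emph{special}. For an involution $\alpha\in V$, let $q_\alpha\in H^0(-K_{\PP})$ vanish at its fixed points. If $\alpha,\beta,\gamma$ are the three involutions, then $q_\alpha/q_\beta$ is the quotient map by $\gamma$. So its zeros, poles and critical points are special.

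The $27$ \emph{monomials} $q_u=q_{u_1}(x_1)q_{u_2}(x_2)q_{u_3}(x_3)$ form an eigenbasis of $H^0(-K_X)$. Two of them have the same $\Sigma$-character if and only if their indices differ by a diagonal element of $V^3$. Up to permuting the factors and the involutions, the eigenspaces are therefore
\begin{equation}\label{eigen}
\langle q_{\alpha\beta\gamma}\rangle,\qquad
\langle q_{\alpha\alpha\beta},q_{\beta\beta\alpha}\rangle,\qquad
\langle q_{\alpha\alpha\alpha},q_{\beta\beta\beta},q_{\gamma\gamma\gamma}\rangle.
\end{equation}

Fix a place $v=\ord_E$ with $a(v)<1$, and let $Z$ be its center.

\begin{lemma}\label{net}
There is a $\Sigma$-invariant subspace $N\subset H^0(-K_X)$ of dimension at least $3$ whose elements vanish on $Z$. If $Z$ is a point, they vanish there to order at least $2$. The space $N$ contains no monomial, and no coordinate is constant on $Z$ with a special value.
\end{lemma}
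\begin{proof}
As in \cite{CS}, we double the boundary. Choose $c<1$ with $\frac cm v(\M)>a_X(v)-1$. Put $\J=\J(\frac{2c}m\M)$ and $N=H^0(\J\otimes\OO_X(2H))$. The ideal $\J$ defines a subscheme of dimension at most one. Nadel's theorem and \eqref{four} give $\dim N\equiv27\equiv3\pmod4$.

Each $f\in N$ satisfies $v(f)>a_X(v)-2\geq0$, so it vanishes on $Z$. If $Z$ is a point and $f$ is a local coordinate there, then $a_X(v)\geq v(f)+2$, a contradiction.

Let $\Phi$ be the fiber of a projection over a special point. Its stabilizer in $\Sigma$ has order $8$, acts faithfully on $\Phi$, and surjects onto $V$ in both factors. By Lemma~\ref{lc}, the pair $(\Phi,\frac1m\M|_\Phi)$ is log canonical. If $Z\subset\Phi$, then Lemma~\ref{fiber} gives $a(v)\geq v(\Phi)\geq1$. So $Z\not\subset\Phi$, and no monomial vanishes on $Z$.
\end{proof}

\begin{lemma}\label{nopoint}
The center $Z$ is not a point.
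\end{lemma}
\begin{proof}
Suppose that it is. Its coordinates are not special. The ratio $q_{\alpha\alpha\beta}/q_{\beta\beta\alpha}$ is a product of the functions $(q_\alpha/q_\beta)(x_i)^{\pm1}$, so it has non-zero differential at $Z$. Hence $N$ meets the eigenspaces of the first two types in \eqref{eigen} trivially. Then $N$ is the third eigenspace, which contains monomials. This is a contradiction.
\end{proof}

So every non-canonical center is a curve, and $\M$ has multiplicity greater than $m$ along it. Since $H_i\cdot\M^2=8m^2$, every union of such curves has all $d_i<8$. By \eqref{four}, an invariant union has all $d_i\in\{0,4\}$.

\begin{lemma}\label{no444}
The orbit $C=\Sigma\cdot Z$ does not have degree $(4,4,4)$.
\end{lemma}
\begin{proof}
Suppose that it does. Let $\widetilde C$ be the normalization of $C$, and put $\Gamma=\widetilde C/\Sigma$. The cover $\widetilde C\to\Gamma$ has degree $16$, so each $x_i$ induces an isomorphism $\Gamma\cong\PP/V$. Let $t_{i\alpha}\in\Gamma$ be the point over which $x_i$ is fixed by $\alpha$. For each $i$ these three points are distinct. The function $(q_\alpha/q_\beta)^2(x_i)$ descends to $\Gamma$ with divisor $t_{i\alpha}-t_{i\beta}$.

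Put $\Theta_\alpha=t_{1\alpha}+t_{2\alpha}+t_{3\alpha}$. Since $q_{\alpha\alpha\alpha}/q_{\beta\beta\beta}$ descends to $\Gamma$, the three divisors $\Theta_\alpha$ are congruent modulo $2$. By Lemma~\ref{net}, $N$ meets an eigenspace of the second type non-trivially. After renumbering, $q_{\alpha\alpha\beta}/q_{\beta\beta\alpha}$ is constant on $C$, and so
\[
\Theta_\alpha-\Theta_\beta=2(t_{3\alpha}-t_{3\beta})\neq0.
\]
Thus the three divisors are not reduced, and modulo $2$ they all equal a single point $t_0$.

Each index $i$ contributes $t_0$ to at most one of them. So we can label the involutions $\alpha_1,\alpha_2,\alpha_3$ in such a way that
\[
t_{i\alpha_i}=t_0,\qquad t_{j\alpha_i}=t_i\quad(j\neq i)
\]
for four distinct points $t_0,\dots,t_3$. The stabilizer of a point of $C$ over $t_i$ is generated by $s_i$, where
\[
s_1=(1,\alpha_1,\alpha_1),\quad s_2=(\alpha_2,1,\alpha_2),\quad s_3=(\alpha_3,\alpha_3,1),\quad s_0=(\alpha_1,\alpha_2,\alpha_3)=s_1s_2s_3.
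\]
All other points of $C$ have trivial stabilizer. The cover $\widetilde C\to\Gamma$ factors through each coordinate, so it is branched over all four points, with inertia groups $\langle s_i\rangle$. As $\Gamma\cong\PP$, these groups generate the stabilizer $\Sigma_0$ of $Z$. It has order $8$.

Hence $C=Z\cup Z'$, and both components have degree $(2,2,2)$. They have geometric genus $1$ by the Hurwitz formula. They are disjoint: the two preimages in $\widetilde C$ of a common point would lie over one point of $\Gamma$, so that common point would be fixed by an element outside $\Sigma_0$.

By Riemann--Roch, $Z$ lies in a pencil of divisors from $|H|$. The double covers $x_i\colon Z\to\PP$ have distinct involutions $s_i$. So $Z$ lies in no member of $|H_i+H_j|$, and all members of the pencil are irreducible. The base scheme of the pencil has degree $(2,2,2)$ and arithmetic genus $1$. Therefore it equals $Z$, and $Z$ is smooth. The same holds for $Z'$.

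We finish with a computation from \cite[Section 5.2]{Sto}. Blow up $Z$ and $Z'$, with exceptional divisors $E_1$ and $E_2$, and put $\mu=\frac1m\operatorname{mult}_Z\M>1$. The divisors $H-E_1$ and $H-E_2$ are nef, so
\[
0\leq(2H-\mu E_1-\mu E_2)(H-E_1)(H-E_2)=12(1-\mu),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
If two coordinates are constant on $Z$, their values are not special. Then $\Sigma\cdot Z$ consists of $16$ parallel lines, which contradicts $d_i<8$. So by Lemmas~\ref{nopoint} and~\ref{no444}, the degree of every orbit of centers is a permutation of $(0,4,4)$. A union of two such orbits would have $d_i=8$ for some $i$.
\end{proof}

\section{Birational rigidity}\label{rigidity}
\subsection{Groups with reflections}
Put $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. A mobile system $\M\subset|-mK_X|$ is given by sections $f\Omega^{-m}$, where $f$ runs through a space $L$ of Laurent polynomials. For the pair $(X,\lambda\M)$ we have
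\begin{equation}\label{disc}
a(\ord_E)=1+\ord_E\Omega-\lambda\ord_EL.
\end{equation}
For $\nu\in\RR^n$, put
\[
h(\nu)=-\lambda\min\{\langle u,\nu\rangle\mid x^u\text{ occurs in an element of }L\}.
\]
This function is convex and positively homogeneous. For non-zero $\nu\in\ZZ^n$ it equals $a(v_\nu)$, where $v_\nu$ is the monomial place of weight $\nu$. Since $\M$ is mobile, $h(\pm e_i)=\lambda m$. If $G$ preserves $\M$ and normalizes $\TT$, then $h$ is $W_G$-invariant.

\begin{proposition}\label{retract}
Suppose that $\M$ is invariant under $\mmu_\ell^n\subset\TT$, and that
\begin{enumerate}
\item $h(\nu)\geq1$ for all non-zero $\nu\in\ZZ^n$;
\item the vectors $\nu\in\ZZ^n$ with $h(\nu)+h(-\nu)\leq\ell$ span $\QQ^n$.
\end{enumerate}
Then $(X,\lambda\M)$ is canonical.
\end{proposition}
\begin{proof}
Let $v$ be a place with $a(v)<1$, and let $\nu$ be a primitive vector as in (2). Choose monomial coordinates $(y_1,\dots,y_{n-1},t)$ in which the one-parameter subgroup $\nu$ rescales only $t$. Let $w$ be the restriction of $v$ to $\CC(y)$.

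If $w$ is trivial, then $v$ is a multiple of $v_{\pm\nu}$ or of the order along a prime divisor of the open torus. In both cases $a(v)\geq1$. So $w$ is non-trivial, and hence it is a place. Put $r=v(t)$, and define a place $v'$ by
\[
v'\Bigl(\sum f_j(y)t^j\Bigr)=\min_j\bigl(w(f_j)+jr\bigr).
\]
We claim that $a(v')\leq a(v)$.

Let $\pi_0$ be a uniformizer of $w$, let $k=w(\pi_0)$, and adjoin $\pi=\pi_0^{1/k}$. By the ramification formula, extending a valuation to the larger field does not change the log discrepancy defined by \eqref{disc}. The extension of $w$ is $\ord_E$ for a divisor $E=\{\pi=0\}$ on a smooth model $S$ of $\CC(y,\pi)$. Take $s=t/\pi^r$ as a coordinate on $\CC^*$. An extension of $v$ has a center on $S\times\CC^*$ that dominates $E$, and it takes the value $1$ on $\pi$. The valuation $\ord_{E\times\CC^*}$ extends $v'$.

After shrinking $S$, the divisor of $\Omega$ is a multiple of $E\times\CC^*$. So $a$ is the log discrepancy of a boundary $b(E\times\CC^*)+\lambda\D$, where $\D$ is given by $\pi^{-v'(L)}L$. On a general fiber over $E$, the system $\D$ is given by a non-zero $\mmu_\ell$-invariant space of Laurent polynomials in $s$. Their exponents lie in an interval of length at most $\ell/\lambda$. Every $\mmu_\ell$-orbit in $\CC^*$ has $\ell$ points, so every base point has multiplicity at most $1/\lambda$. Lemma~\ref{fiber} now proves the claim.

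For a Laurent polynomial $f$ we have $v'(f)=\min_{c\in\CC^*}v(\nu(c)^*f)$. Thus $v'$ is invariant under $\nu(\CC^*)$, and under every subtorus that preserves $v$. Repeat the construction for $n$ independent vectors as in (2). We obtain a $\TT$-invariant place with log discrepancy less than $1$. Such a place is monomial, which contradicts (1).
\end{proof}

\begin{corollary}\label{dihedral}
Let $n\geq1$, and let $R_1,\dots,R_n\subset\PGL_2$ be finite non-cyclic groups. Then $(X,\frac1m\M)$ is canonical for every $\prod R_i$-invariant mobile system $\M\subset|-mK_X|$, provided that the $R_i$ are conjugate to one another.
\end{corollary}
\begin{proof}
In suitable coordinates, each $R_i$ contains $x\mapsto1/x$ and the same group $\mmu_\ell$ with $\ell\geq2$. Take $\lambda=\frac1m$. Then $h(e_i)+h(-e_i)=2\leq\ell$. The function $h$ is invariant under all sign changes, so convexity gives $h(\nu)\geq h(\nu_ie_i)=|\nu_i|$ for each $i$. Apply Proposition~\ref{retract}.
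\end{proof}

\begin{proof}[Proof of Theorem~\ref{refl}]
If $R$ is not cyclic, use Corollary~\ref{dihedral} and Lemma~\ref{NF}. So assume that $G$ normalizes $\TT$ and contains $\mmu_\ell^n$, and write $W=W_G$.

(1) The group $G$ normalizes a proper non-trivial subtorus, so Lemma~\ref{nonsolid} applies. This is the argument of \cite[Proposition 3.7]{CDK}.

(2) Let $\M$ be $G$-invariant and mobile, and take $\lambda=\frac1m$. Then $h(\pm e_i)=1$. So it suffices to check condition (1) of Proposition~\ref{retract}.

Let $W_1$ and $W_1'$ be the stabilizers of $e_1$ and of $\{\pm e_1\}$, and let $p$ be the operator of averaging over $W_1$. The group $W_1'$ fixes no non-zero vector. Indeed, the $W$-orbit of such a vector would consist of at most $n$ vectors with sum zero, and would span a proper invariant subspace. So there is $\sigma\in W_1'\setminus W_1$, and $p(z)+\sigma p(z)=0$ for all $z$. By convexity, $h(\pm p(z))\leq h(z)$.

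Let $\nu\in\ZZ^n$ be non-zero. The symmetric operator $u\mapsto\frac1{|W|}\sum_{w\in W}\langle u,w\nu\rangle w\nu$ commutes with $W$, so it is scalar. Its trace is $\sum\nu_i^2$. Evaluating it at $e_1$ and applying $p$ gives
\[
\frac{\sum\nu_i^2}{n}\,e_1=\frac1{|W|}\sum_{w\in W}\langle e_1,w\nu\rangle\,p(w\nu).
\]
Now apply $h$:
\[
\frac{\sum\nu_i^2}{n}\leq\frac1{|W|}\sum_{w\in W}|\langle e_1,w\nu\rangle|\,h(\nu)=\frac{\sum|\nu_i|}{n}\,h(\nu).
\]
The $\nu_i$ are integers, so $h(\nu)\geq1$.

(3) The orthogonal projection onto a proper non-zero real subrepresentation is a non-scalar symmetric matrix that commutes with $W$. So there is such a matrix $\phi$ with integer entries. By Schur's lemma, $\QQ[\phi]$ is a field. It is totally real, and its degree is greater than one and divides $n$. If $n$ were prime, then $W$ would lie in this field and hence in $\{\pm1\}$, which is impossible.

The class in $H^1(G,\TT)$ given by the translation parts of the elements of $G$ is killed by $|G|$. So after a translation we may assume that $G\subset\mmu_{|G|}^n\rtimes W$. By Dirichlet's theorem, $\ZZ[\phi]$ has a unit of infinite order congruent to $1$ modulo $|G|$. This unit defines a monomial birational map that commutes with $G$ and is not an automorphism of $X$. Thus $X$ is not $G$-birationally superrigid.

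Finally, let $-1\in W$, and suppose that $X$ is $G$-birational to a $G$-Mori fiber space over $S$ with $\dim S>0$. A suitable $G$-invariant very ample system on $S$ pulls back to a mobile system $\M\subset|-mK_X|$. The function $h$ is even and non-zero, and its zero set is a rational invariant subspace. So $h$ is a norm.

Choose $\lambda$ so that the minimum of $h$ on $\ZZ^n\setminus\{0\}$ is $1$. The minimal vectors span $\QQ^n$ by irreducibility, and they satisfy $h(\nu)+h(-\nu)=2$. By Proposition~\ref{retract}, $a(v)\geq1$ for all places. Let $Y$ be a smooth projective model on which the map to $S$ is regular, and let $\M_Y$ be the transform of $\M$. By \eqref{disc},
\[
K_Y+\lambda\M_Y\sim_\QQ\sum_{E\subset Y}(a(\ord_E)-1)E\geq0.
\]
But a general fiber of $Y\to S$ is uniruled, and $\M_Y$ is trivial on it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{counter}]
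We take $G=\mmu_2^n\rtimes W$, where $W$ acts by monomial maps and is as in Theorem~\ref{refl}(3).

If $n=4k$, let $\zeta$ be the signed $4$-cycle with $\zeta^4=-1$, and put $W=\langle\zeta\rangle^k\rtimes\Sym_k$. This group contains $-1$ and is irreducible over $\QQ$. It is reducible over $\RR$, because it commutes with the matrix that acts as $\zeta+\zeta^{-1}$ on each block.

If $n=q+1$ with $q\equiv1\pmod4$ prime, let $\psi$ be the quadratic character of $\mathbb{F}_q$. Consider the functions $f$ on $\mathbb{F}_q^2\setminus\{0\}$ with $f(cx)=\psi(c)f(x)$. Let $W$ be generated by $-1$ and by $\mathrm{SL}_2(\mathbb{F}_q)$ acting on these functions. It permutes the $n$ coordinates $2$-transitively, so its commutant has dimension at most $2$. The commutant contains Paley's matrix $(\psi(\det(x,y)))$, whose square is $q$. Hence the commutant over $\QQ$ is $\QQ(\sqrt q)$, and $W$ is irreducible over $\QQ$ but not over $\RR$.

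In both cases $R=\mmu_2$, so Theorem~\ref{refl}(3) applies.
\end{proof}

\subsection{Groups satisfying condition $(\Sigma)$}
\begin{theorem}\label{sigma}
Let $n\geq3$. Suppose that $Q$ is transitive on the factors and on unordered pairs of factors, and that $G$ satisfies condition $(\Sigma)$. Then $X$ is $G$-birationally superrigid.
\end{theorem}
\begin{proof}
Let $\M\subset|-mK_X|$ be a $G$-invariant mobile system. Suppose that $(X,\frac1m\M)$ has a place $v$ with $a(v)<1$. Let $U=\{1,2,3\}$, and let $J$ be its complement. We first show, following the product argument of \cite{Puk}, that the center of every such $v$ dominates $X_J$.

Otherwise $v$ restricts to a place $k\ord_E$ of $X_J$, where $E$ is a divisor on a smooth model $S\to X_J$. Pull $\M$ back to $S\times X_U$ and remove the fixed multiple of $E\times X_U$. On a general fiber over $E$, the result is a subsystem of $|-mK_{X_U}|$ invariant under a conjugate of $\Sigma$. Lemmas~\ref{lc} and~\ref{fiber} give $k\,a(\ord_{E\times X_U})\leq a(v)<1$.

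Expand the sections defining $\M$ in a basis of $H^0(-mK_{X_U})$. The coefficients span a $K$-invariant mobile system $\M_J\subset|-mK_{X_J}|$, and $\ord_E\M_J=\ord_{E\times X_U}\M$. So $(X_J,\frac1m\M_J)$ is not canonical. Now apply condition $(\Sigma)$ to the triples $\{1,2,j\}$ with $j\in J$. It shows that the image of $K$ in $\Aut(X_J)$ contains a conjugate of $V^J$. This contradicts Corollary~\ref{dihedral}.

Let $Z$ be the $G$-orbit of the center of $v$. On a general fiber $X_U$ over $X_J$, the restriction of $\M$ is mobile and invariant under a conjugate of $\Sigma$. The set $Z\cap X_U$ is a non-empty invariant union of its non-canonical centers. By Proposition~\ref{three}, $Z$ has codimension $2$, and the degree of $Z\cap X_U$ is a permutation of $(0,4,4)$. On the other hand, transitivity on pairs shows that the class of $Z$ is $d\sum_{i<j}H_iH_j$ for some $d$. So this degree is $(d,d,d)$, a contradiction. Lemma~\ref{NF} completes the proof.
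\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (1), $G$ normalizes the stabilizer of the curve in $\PGL_2^n$. This stabilizer is a copy of $\PGL_2$, of dimension $3<n$. In case (2), we may assume that the two points are $(0,\dots,0)$ and $(\infty,\dots,\infty)$. Then $G$ preserves the pencil $x_1\cdots x_n=\mathrm{const}$. In both cases $X$ is not $G$-solid, by Lemma~\ref{nonsolid}.

If neither case holds, then Proposition~\ref{list} shows that $X$ is $G$-birationally superrigid by Theorem~\ref{refl} or by Theorem~\ref{sigma}.
\end{proof}

\begin{remark}\label{six}
The list in Theorem~\ref{main} is incomplete for $n=6$. The irreducible $4$-dimensional spin representation of the double cover of $G=\Alt_6$ splits over $\Alt_5$ into two $2$-dimensional representations. This gives an orbit of six lines $\ell_i\subset\mathbb{P}^3$. They are pairwise skew, since otherwise they would all meet, and so be concurrent or coplanar. The group $G$ acts on $X=\prod\ell_i$ and satisfies neither (1) nor (2).

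Consider the equivariant map from $X$ to the moduli space of ordered $6$-tuples of points in $\mathbb{P}^3$. It is non-constant, as one sees by moving a single point. The fiber through a general point $(p_i)$ is birational to $\{g\in\PGL_4\mid g(p_i)\in\ell_i\text{ for all }i\}$. This set is open in a linear space of dimension at least $3$. As in Lemma~\ref{nonsolid}, $X$ is not $G$-solid.
\end{remark}

\section{Primitive groups}\label{solidity}
Let $Q$ be primitive, and let $A\cong\mmu_2^r$ be a normal subgroup of $G$ contained in $K$, with $r>n\geq3$. The projections of $A$ cannot be cyclic, so we may assume that they all equal $V$. The characters of the $i$-th projection form a plane $\Pi_i$ in the dual space of $A$, and $\rho(I)=\dim\sum_{i\in I}\Pi_i$. In particular, $\rho$ is submodular and $Q$-invariant.

\begin{lemma}\label{comb}
We have $\rho(I)>|I|$ for all non-empty $I$. Moreover, one of the following holds:
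\begin{enumerate}
\item $\rho(I)\geq|I|+2$ whenever $2\leq|I|<n$;
\item $r=n+1$, and $A$ is generated by the $2$-torsion of a maximal torus and an element that inverts this torus.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets that minimize the submodular function $\rho(I)-\frac rn|I|$ are closed under unions. The largest one is $Q$-invariant, so it is $\varnothing$ or $[n]$, and the minimum is $0$. This proves the first claim.

Call $I$ \emph{tight} if $\rho(I)=|I|+1$. By submodularity, the union and intersection of two intersecting tight sets are tight. Suppose that (1) fails, and let $I\neq[n]$ be a smallest tight set with $|I|\geq2$. Distinct translates of $I$ share at most one index. By primitivity, every index lies in at least two translates. So the incidence graph of indices and translates has a cycle. Let $I_1,\dots,I_k$ be the translates on a shortest cycle. Then $(I_1\cup\dots\cup I_{k-1})\cap I_k$ is tight and has exactly two elements.

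Thus some non-zero character is \emph{shared}, meaning that it lies in at least two of the planes $\Pi_i$. Suppose that each plane contains at least two shared characters. Then the incidence graph of indices and shared characters has a cycle, say with $k$ indices and $k$ characters. These $k$ characters span the corresponding $k$ planes, which contradicts the first claim.

So each plane contains exactly one shared character. By primitivity, it is the same character for all planes. Its kernel has order at least $2^n$ and has projections of order $2$. This gives (2).
\end{proof}

\begin{lemma}\label{base}
Suppose that $X$ is $G$-birational to a $G$-Mori fiber space with base of positive dimension, and let $S$ be an equivariant resolution of the base. Then $\Am(S)$ is a $G$-invariant subspace of $\Am(X)\cong\mathbb{F}_2^n$. It has dimension $\dim S$ and is spanned by forms of rank $2$.
\end{lemma}
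\begin{proof}
By Lemma~\ref{comb} and \eqref{rankform}, the forms $\omega_{\{i\}}$ are independent, so $\Am(X)\cong\mathbb{F}_2^n$. Take a smooth projective $G$-variety $Y$ with an equivariant birational morphism to $X$ and an equivariant morphism $f\colon Y\to S$. An $A$-invariant line bundle on $Y$ differs from a pullback from $X$ by an invariant exceptional divisor. Hence $\Am(S)\subset\Am(Y)=\Am(X)$. This subspace is $G$-invariant because $A$ is normal. Let $s$ be its dimension.

A general fiber $\Phi$ of $f$ is birational to a terminal Fano variety, and $S$ is unirational. So $\chi(\OO_\Phi)=\chi(\OO_S)=1$.

Let $\LL$ be an invariant line bundle on $Y$. The lifts of $A$ to $\LL$ act on the line bundle $\det Rf_*\LL$, and the scalars act with weight $\chi(\Phi,\LL)$. Therefore $\chi(\Phi,\LL)\,\omega(\LL)\in\Am(S)$. In other words, $\chi(\Phi,\LL)$ is even whenever $\omega(\LL)\notin\Am(S)$. Choose $n-s$ line bundles $\LL_i$ whose forms are independent modulo $\Am(S)$. Lemma~\ref{poly}, applied to $\chi(\Phi,\bigotimes\LL_i^{k_i})$, gives $n-s\leq\dim\Phi$. That is, $s\geq\dim S$.

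Now choose line bundles $\mathcal{N}_1,\dots,\mathcal{N}_s$ on $S$ whose forms are a basis of $\Am(S)$, and put $P(k)=\chi(S,\bigotimes\mathcal{N}_i^{k_i})$. By \eqref{divis} and Lemma~\ref{poly}, $s\leq\deg P\leq\dim S$. So all three numbers are equal.

Suppose that the forms of rank $2$ lie in a hyperplane of $\Am(S)$. Choose the basis so that $\mathcal{N}_2,\dots,\mathcal{N}_s$ give this hyperplane. Then \eqref{divis} shows that $4\mid P(k)$ whenever $k_1$ is odd. This contradicts Lemma~\ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
In the two listed cases $X$ is not $G$-solid, by Lemma~\ref{nonsolid}. Conversely, suppose that $X$ is not $G$-solid. We show that $r=n+1$ and that one of these cases occurs.

In case (2) of Lemma~\ref{comb}, $G$ contains reflections. By Theorem~\ref{refl}, $R$ is cyclic. Since $-1\in W_G$, the same theorem shows that $W_G$ is reducible over $\QQ$.

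In case (1), by \eqref{rankform}, the only forms in $\Am(X)$ that can have rank $2$ are the $\omega_{\{i\}}$ and $\omega=\omega_{[n]}$. Let $S$ be as in Lemma~\ref{base}. The subspace $\Am(S)$ is proper and $G$-invariant, so it contains no $\omega_{\{i\}}$. Hence $\Am(S)=\{0,\omega\}$, the form $\omega$ has rank $2$, and $S=\PP$. By \eqref{rankform}, $r=n+1$.

Since $\Am(S)\neq0$, the group $A$ acts on $S$ through a Klein four-group. The kernel $A_0$ of this action is normal in $G$ and has order $2^{n-1}$. The map $X\dashrightarrow S$ is given by a $G$-invariant pencil $\mathcal{P}\subset|eH|$. The lifts of $A$ do not commute on the sections defining $\mathcal{P}$. So $e\omega\neq0$, and $e$ is odd.

Write $\OO_X(eH)=\OO_X(H)\otimes\OO_X(-K_X)^{(e-1)/2}$, and give the second factor its natural linearization. Each element of $A_0$ has a unique lift to $\OO_X(H)$ that fixes the sections defining $\mathcal{P}$. By uniqueness, these lifts form a group isomorphic to $A_0$, which is normalized by all lifts of elements of $G$.

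A lift of an involution of $\PP$ has trace zero on $H^0(\OO_{\PP}(1))$. So every non-trivial element of $A_0$ has trace zero on $H^0(\OO_X(H))$. The space of $A_0$-invariants therefore has dimension $2^n/2^{n-1}=2$. It defines a $G$-invariant pencil in $|H|$.
\end{proof}

\end{document}
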